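\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\frakp}{{\mathfrak{p}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Finite length of local cohomology of toric algebras]
{An elementary proof of finite $D$-module length for local cohomology of toric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao proved that the local cohomology modules $H^i_I(S)$ of a toric algebra $S$ in
characteristic $0$, normal or not, have finite length as $D$-modules when $I$ is a monomial
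ideal. We give a short proof which uses no structure theory for the differential operators
on $S$ and no polyhedral geometry. As an application of the method, we extend the theorem
to all ideals and all fields.
\end{abstract}

\maketitle

\section{Introduction}

The local cohomology modules of a polynomial ring in characteristic $0$ are seldom finitely
generated, but they have finite length over the Weyl algebra. Since the work of Lyubeznik
\cite{Lyu93}, this fact has been a main source of finiteness theorems in the subject.
Hsiao \cite[Theorem~3.3 and Remark~3.5]{Hsiao} found an analogue for singular rings: if
$S=\KK[\NN A]$ is any toric algebra over a field $\KK$ of characteristic $0$ and $I$ is a
monomial ideal, then $H^i_I(S)$ has finite length over the ring of differential operators
$D(S;\KK)$.

Hsiao deduces this from a theorem of Saito and Traves \cite[Theorem~4.1.6]{ST01}, which
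identifies the simple subquotients of the Laurent polynomial ring. They are described by
Saito's finite sets $E_\tau(a)$, one for each face $\tau$ of the cone $\RR_{\geq0}A$
\cite{Sai01}; see also \cite[Sections~4 and~7]{Sai07}. The work lies in showing that these
sets decide whether a point $a$ belongs to the Zariski closure of
$\NN A\setminus(a-b+\NN A)$. Saito and Takahashi \cite[Sections~3 and~4]{ST09} carry out this
comparison in greater generality, starting from a decomposition of the holes of the semigroup.
A different approach is due to \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN},
who prove finite length for every ideal in a direct summand of a polynomial ring. Such summands
are normal, so their theorem does not reach the non-normal case.

In this note we prove Hsiao's theorem directly (Theorem~\ref{finite length}). There are two
steps. An induction on the number of generators shows that membership in $\NN A$ is governed
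by a congruence and the signs of finitely many affine functions (Lemma~\ref{control}). Then
one explicit operator moves a monomial to any other monomial with the same residue and the
same signs. We need neither the faces of the cone, the holes, the sets $E_\tau(a)$, the
Zariski closures, nor the classification of simple modules. Nothing is quoted beyond the
\v Cech complex and the localization of differential operators. We also give a direct proof of
Hsiao's companion result \cite[Theorem~3.1]{Hsiao} that $f^{-1}$ generates $S[f^{-1}]$ for
every monomial $f$ (Theorem~\ref{cyclic}).

Both steps have precedents. The decomposition in the first is the classical reduction of a
linear set to sets with independent periods, due to Ginsburg and Spanier \cite{GS64}, and
Lemma~\ref{control} is an easy instance of the description of such sets by Presburger formulas
\cite{GS66}. The operator in the second is modeled on the known operators for normal semigroups
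\cite{Mus87,Jon94,ST01}, where the affine functions define the facets. Sign patterns also
appear in the normal case \cite{MVdB}, \cite[Section~5]{Sai01}, and our final count of classes
follows Hsiao. What we add is the observation that the same operator works for every $\NN A$,
provided that one allows extra hyperplanes and translates only by a sublattice of finite index.

Section~\ref{pre} fixes notation, and section~\ref{finiteness} contains the proof.
Section~\ref{arbitrary} is an application and is not needed for Hsiao's theorem. There we combine
Lemma~\ref{control} with the known case of a polynomial ring to remove the hypotheses on $I$
and on $\KK$ (Theorem~\ref{all ideals}). For non-normal $S$ this appears to be new.

\section{Preliminaries}\label{pre}

\subsection{Differential Operators and Local Cohomology}\label{diff}
Let $R$ be a Noetherian domain containing a field $\KK$. A $\KK$-linear map
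$\delta\colon R\to R$ is a differential operator of order at most $k$ if
$[\cdots[[\delta,r_0],r_1],\dots,r_k]=0$ for all $r_0,\dots,r_k\in R$. These maps form the ring
$D(R;\KK)$, and we consider left modules over it.

Each differential operator on $R$ extends uniquely to one on any localization of $R$, which
thereby becomes a $D(R;\KK)$-module. In particular, a differential operator on a localization
that maps $R$ into $R$ is the action of an element of $D(R;\KK)$. For $I=(f_1,\dots,f_s)$, the
modules $H^i_I(R)$ are computed by the \v Cech complex
\[
0\to R\to\bigoplus_j R_{f_j}\to\bigoplus_{j<k}R_{f_jf_k}\to\cdots\to R_{f_1\cdots f_s}\to0 .
\]
Its maps are $D(R;\KK)$-linear, and this defines the $D(R;\KK)$-module structure of $H^i_I(R)$.

\subsection{Toric Algebras}
Until section~\ref{arbitrary}, $\KK$ is any field of characteristic $0$. We fix
$a_1,\dots,a_n$ generating the group $\ZZ^d$, write $A$ for the matrix with these columns, and
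put $\NN A=\{Au\mid u\in\NN^n\}$, where $0\in\NN$. This semigroup need not be normal or
pointed. Set
\[
S_A=\KK[\NN A]\subseteq L=\KK[t_1^{\pm1},\dots,t_d^{\pm1}],\qquad D_A=D(S_A;\KK).
\]
The ring $L$ is the localization of $S_A$ at $t^{a_1+\dots+a_n}$.

Let $\theta_i=t_i\,\del/\del t_i$. For $c\in\ZZ^d$ and a polynomial $p$ in $d$ variables, the
differential operator $t^cp(\theta)$ on $L$ sends $t^q$ to $p(q)t^{q+c}$. Therefore
\begin{equation}\label{test}
t^cp(\theta)\in D_A\quad\text{if $q+c\in\NN A$ for all $q\in\NN A$ with $p(q)\neq0$.}
\end{equation}
For instance, $\theta_1,\dots,\theta_d\in D_A$.

\section{Finite length of $H^i_I(S_A)$}\label{finiteness}

Consider a pair $(N,\Lambda)$, where $N$ is a positive integer and $\Lambda$ is a finite set of
affine functions $\ZZ^d\to\ZZ$. For $a,b\in\ZZ^d$, write $a\preceq b$ if
\[
b-a\in N\ZZ^d\quad\text{and}\quad
\ell(b)\geq0\ \text{ for every $\ell\in\Lambda$ with $\ell(a)\geq0$}.
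\]
We say that the pair \emph{controls} a set $X\subseteq\ZZ^d$ if $a\in X$ and $a\preceq b$
imply $b\in X$.

\begin{lemma}\label{control}
For every $d\times n$ integer matrix $A$ of rank $d$, some pair controls $\NN A$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=d$, let $N=\lvert\det A\rvert$ and let $\Lambda$ consist of the
linear forms given by the rows of the integer matrix $NA^{-1}$. Then $q\in\NN A$ if and only if
every $\ell(q)$ is a nonnegative multiple of $N$. This condition passes from $a$ to $b$ when
$a\preceq b$.

If $n>d$, choose $w\in\ZZ^n$ with $Aw=0$ and with a positive entry. Given $u\in\NN^n$, subtract
$w$ from $u$ as often as possible without leaving $\NN^n$. This does not change $Au$, and it
ends with $u_i<w_i$ for some $i$. Hence
\begin{equation}\label{split}
\NN A=\bigcup_{i:\,w_i>0}\ \bigcup_{0\leq k<w_i}(ka_i+\NN A_i),
\end{equation}
where $A_i$ is $A$ without its $i$th column. Since $w_i\neq0$, the matrix $A_i$ still has rank
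$d$, so some pair controls $\NN A_i$. Replacing each of its functions $\ell(q)$ by
$\ell(q-ka_i)$ gives a pair controlling $ka_i+\NN A_i$. To control the finite union
\eqref{split}, take a common multiple of the integers $N$ and the union of the sets $\Lambda$.
\end{proof}

\begin{theorem}\label{finite length}
If $(N,\Lambda)$ controls $\NN A$, then the $D_A$-module $L$ has length at most
$2^{\lvert\Lambda\rvert}N^d$. Consequently, $H^i_I(S_A)$ has finite length over $D_A$ for all
monomial ideals $I$ and all $i$.
\end{theorem}

\begin{proof}
Suppose that $a\preceq b$. Put $c=b-a$ and
\[
p(q)=\prod_{\ell\in\Lambda}\ \prod_{0\leq k<\ell(a)-\ell(b)}\bigl(\ell(q)-k\bigr),
\]
where empty products are $1$. We have $\ell(q+c)=\ell(q)-(\ell(a)-\ell(b))$, so $p$ vanishes
at $q\in\ZZ^d$ exactly when $\ell(q)\geq0>\ell(q+c)$ for some $\ell\in\Lambda$. Since
$c\in N\ZZ^d$, this says that
\[
p(q)\neq0\iff q\preceq q+c .
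\]
The forward implication and \eqref{test} give $t^cp(\theta)\in D_A$. The backward implication
gives $p(a)\neq0$. As $t^cp(\theta)\cdot t^a=p(a)t^b$, we conclude that $t^b\in D_A\cdot t^a$.

Now sort the points $q\in\ZZ^d$ into classes according to their residue modulo $N\ZZ^d$ and the
set $\{\ell\in\Lambda\mid\ell(q)\geq0\}$. There are at most $2^{\lvert\Lambda\rvert}N^d$
classes, and $a\preceq b$ for any $a,b$ in the same class. Every $D_A$-submodule of $L$ is
spanned by monomials, because the $t^q$ are eigenvectors of $(\theta_1,\dots,\theta_d)$ with
distinct eigenvalues $q$. By the previous paragraph, the exponents of these monomials form a
union of classes. So each step in a strictly increasing chain of submodules adds at least one
class, and the bound follows.

By Lemma~\ref{control}, then, $L$ has finite length. The terms of the \v Cech complex on
monomial generators of $I$ are finite direct sums of submodules of $L$, so its cohomology has
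finite length as well.
\end{proof}

\begin{example}\label{cusp}
Let $A=(2\ \ 3)$, so that $S_A=\KK[t^2,t^3]$. With $w=(-3,2)$, formula \eqref{split} reads
$\NN A=2\NN\cup(3+2\NN)$, and we may take $N=2$ and $\Lambda=\{q,\,q-3\}$. For $a=-1$ and
$b=-3$ the operator in the proof is
\[
t^{-2}\,\theta(\theta-1)(\theta-3)(\theta-4).
\]
It kills $1$ and $t^3$, the two monomials that $t^{-2}$ would move out of $S_A$, and it sends
$t^{-1}$ to $40t^{-3}$.
\end{example}

\begin{remark}
Our classes may be finer than the composition factors. In Example~\ref{cusp} there are six
classes, whereas $L$ has length $2$ \cite[Example~3.4]{Hsiao}. The sets $E_\tau(a)$ give the
exact factors, but any finite refinement is enough for finite length.
\end{remark}

Hsiao's theorem on generators also follows from \eqref{test}. The division of exponents into
small and large ones below is a crude form of the standard pairs used in
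\cite[Section~4]{Sai01}.

\begin{theorem}\label{cyclic}
For every monomial $f\in S_A$, the $D_A$-module $S_A[f^{-1}]$ is generated by $f^{-1}$.
\end{theorem}

\begin{proof}
It is enough to show that $f^{-2}\in D_A\cdot f^{-1}$, since this can then be applied to
$f^2,f^4,\dots$. Write $f=t^b$. Call $J\subseteq\{1,\dots,n\}$ \emph{admissible} if $-b=Ae$ for
some $e\in\ZZ^n$ with $e_i\geq0$ for all $i\notin J$. Fix one such $e$ for each admissible $J$,
and let $M$ be an integer exceeding the absolute values of all their entries.

Suppose that $q=Au$ with $u\in\NN^n$, and that $q-b\notin\NN A$. Put
\[
J=\{i\mid u_i\geq M\},\qquad V_u=q+\sum_{i\in J}\QQ a_i .
\]
Then $J$ is not admissible, since otherwise $q-b=A(u+e)\in\NN A$. It follows that
$-b\notin V_u$. Indeed, if $k(q+b)\in\sum_{i\in J}\ZZ a_i$ for an integer $k\geq1$, then the
equality $-b=kq+(k-1)b-k(q+b)$ shows that $J$ is admissible.

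The affine space $V_u$ depends only on $J$ and on the entries $u_i<M$ with $i\notin J$, so only
finitely many such spaces occur. For each of them choose a rational affine function that
vanishes on it but not at $-b$, and let $p$ be the product of these functions. Then
$t^{-b}p(\theta)\in D_A$ by \eqref{test}, and this operator sends $f^{-1}$ to
$p(-b)f^{-2}\neq0$.
\end{proof}

\section{Arbitrary ideals and arbitrary fields}\label{arbitrary}

In this section $\KK$ may have any characteristic. For $R=\KK[x_1,\dots,x_m]$, the ring
$D(R;\KK)$ has a basis of operators $x^u\del^{[v]}$ with $u,v\in\NN^m$, which act on Laurent
monomials by
\[
x^u\del^{[v]}\cdot x^z=\prod_j\binom{z_j}{v_j}\,x^{z+u-v}.
\]
We use one further result: \emph{for every nonzero $h\in R$, the module $R_h$ has finite length
over $D(R;\KK)$.} This is due to Bernstein in characteristic $0$ and to B{\o}gvad in positive
characteristic; see \cite[Theorem~1.1]{Lyu11}. Passing to operators of degree zero on a
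polynomial ring is the method of \cite{Mus87,MVdB}, and the comparison of lengths below is like
the one in \cite{AHN}. Lemma~\ref{control} makes these ideas available without normality.

\begin{theorem}\label{all ideals}
Over any field $\KK$, the modules $S_A[f^{-1}]$ and $H^i_I(S_A)$ have finite length over $D_A$
for every nonzero $f\in S_A$, every ideal $I\subseteq S_A$ and every $i$.
\end{theorem}

\begin{proof}
By the \v Cech complex, it suffices to treat $S_A[f^{-1}]$. Let $(N,\{\ell_1,\dots,\ell_m\})$
control $\NN A$. Adding functions preserves control, so we may assume that the coordinate
functions are among the $\ell_j$. Then $(\ell_1(q),\dots,\ell_m(q))=\lambda(q)+e$, where
$e\in\ZZ^m$ and $\lambda\colon\ZZ^d\to\ZZ^m$ is linear and injective. The domain $L$ is finite
over $L'=\KK[N\ZZ^d]$, so $f$ divides in $L$ some nonzero $g\in L'$. Thus
$S_A[f^{-1}]\subseteq L_g$, and we bound the length of $L_g$ in three steps.

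(1) Let $\phi\colon L\to\KK[x_1^{\pm1},\dots,x_m^{\pm1}]$ be the injective $\KK$-algebra map
with $\phi(t^q)=x^{\lambda(q)}$, and put
\[
W=\KK[x_1^{\pm1},\dots,x_m^{\pm1}][\phi(g)^{-1}],\qquad E=D(R;\KK).
\]
Since $W$ is a localization of $R$ at one element, it has finite length $r$ over $E$. Coarsen
the $\ZZ^m$-gradings of the Laurent ring and of $E$ to the group $\ZZ^m/\lambda(N\ZZ^d)$. The
degree zero part of the Laurent ring is $\phi(L')$, which contains $\phi(g)$. Hence $W$ is a
graded $E$-module.

Extend $\phi$ to $L_g$, and define the injection $\iota\colon L_g\to W$ by
$\iota(y)=x^e\phi(y)$. We have $L_g=\bigoplus_a t^aL'_g$, where $a$ runs over representatives
of $\ZZ^d/N\ZZ^d$, and $\iota$ maps $t^aL'_g$ onto the homogeneous component of $W$ containing
$x^{\lambda(a)+e}$. So $\iota(L_g)$ is a sum of $N^d$ homogeneous components of $W$. In
particular it is stable under the degree zero part $E_0$ of $E$.

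(2) We claim that for $\delta\in E_0$, the map $\widetilde\delta=\iota^{-1}\delta\iota$ is the
action on $L_g$ of an element of $D_A$. Since $\iota$ turns multiplication by $y\in L_g$ into
multiplication by $\phi(y)$, the commutator condition of subsection~\ref{diff} passes from
$\delta$ to $\widetilde\delta$. It remains to check that $\widetilde\delta(S_A)\subseteq S_A$.
By linearity we may take $\delta=x^u\del^{[v]}$ with $u-v=\lambda(c)$ and $c\in N\ZZ^d$. Then
\[
\widetilde\delta(t^q)=\prod_j\binom{\ell_j(q)}{v_j}\,t^{q+c}.
\]
Suppose this is nonzero. If $\ell_j(q)\geq0$, then $\ell_j(q)\geq v_j$, and so
$\ell_j(q+c)=\ell_j(q)+u_j-v_j\geq0$. Thus $q\preceq q+c$, and $q\in\NN A$ implies
$q+c\in\NN A$. This proves the claim.

(3) If $V$ is an $E_0$-submodule of a homogeneous component $W_\gamma$, then
$EV\cap W_\gamma=V$. So a strict chain of such submodules generates a strict chain of
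$E$-submodules of $W$, and $W_\gamma$ has length at most $r$ over $E_0$. By (1), $\iota(L_g)$
has length at most $rN^d$ over $E_0$. By (2), $\iota$ takes $D_A$-submodules of $L_g$ to
$E_0$-submodules. Hence $L_g$ has length at most $rN^d$ over $D_A$.
\end{proof}

\begin{remark}
By the usual argument \cite{Lyu93,AHN}, Theorem~\ref{all ideals} implies that every
$H^i_I(S_A)$ has finitely many associated primes. Indeed, if $\frakp$ is an associated prime
of a simple $D_A$-module $M$, then $H^0_{\frakp}(M)$ is a nonzero $D_A$-submodule and so equals
$M$. Thus $\frakp$ is contained in every associated prime of $M$, and by symmetry $M$ has only
one. A composition series of $H^i_I(S_A)$ now gives the assertion. In positive characteristic,
this finiteness can also be approached through finite $F$-representation type \cite{Shi17,DQ}.
\end{remark}

\end{document}
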